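# Infinite Cascades of Bifurcation Points of Charged Compact Boson Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the phase diagram of charged compact boson stars, for a massive complex scalar field with a conical potential coupled to a U(1) gauge field and to gravity with a cosmological constant $\Lambda$. Four bifurcation points are known numerically in this theory, and an infinite sequence has been conjectured in its massless version. We prove that, whenever $e^2<4\pi Gm^2$ and the conical term is weak enough, the de Sitter region contains infinitely many infinite cascades of bifurcation points. Each obeys $\Lambda_n-\Lambda_*\sim C\,n^{1/6}e^{-2\pi n/\sqrt3}$, so successive gaps shrink by the universal limiting factor $e^{2\pi/\sqrt3}\simeq37.62$. For arbitrary couplings we give a sufficient condition for such a cascade in terms of one singular solution.

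---

Boson stars, which go back to Refs. [1], are self-gravitating lumps of a complex scalar field (see [2] for a review). With a conical potential the field vanishes outside a finite radius [3,4], and the star is called compact. Such stars have been constructed for both signs of $\Lambda$ [5]. The de Sitter (dS) case is special: ordinary boson stars radiate there [6], while compact ones have a static exterior.

Kleihaus, Kunz, Lämmerzahl and List [4] found a bifurcation point in the phase diagram of charged compact stars. Kumar, Kulshreshtha and Kulshreshtha [7] included a mass term and $\Lambda$, and found four such points, with closed loops of solutions between the later ones. Four are also known in the massless theory with $\Lambda=0$ [8,9]. Ref. [9] conjectures that this sequence is infinite and fits it by a geometric law with an empirical ratio. Related reconnections and loops occur for solitons in anti-de Sitter space [10]. These findings are all numerical.

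Here we prove that the theory of Ref. [7] has infinitely many bifurcation points over a range of couplings, and we derive their exact asymptotic law. We adapt the analysis of fluid stars near a singular solution [11], and the shooting method and large-amplitude limit of Bizoń and Wasserman [12]. The new ingredient is a curve of singular compact stars that must fold infinitely often as its surface approaches the cosmological horizon.

The action is
$$
S=\int\Big[\frac{R-2\Lambda}{16\pi G}-\frac14F^{\mu\nu}F_{\mu\nu}-|D\Phi|^2-m^2|\Phi|^2-\lambda|\Phi|\Big]\sqrt{-g}\,d^4x,
$$
with $D_\mu=\partial_\mu+ieA_\mu$. We take the metric $-A^2Ndt^2+N^{-1}dr^2+r^2d\Omega^2$, the scalar field $\Phi=\phi(r)e^{i\omega t}$ and the gauge potential $A_t(r)dt$. As in [7],
$$
h=\frac{\sqrt2e\phi}{m},\qquad b=\frac{\omega+eA_t}{m},\qquad \alpha=\frac{4\pi Gm^2}{e^2},\qquad\tilde\lambda=\frac{\lambda e}{\sqrt2m^3}.
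$$
We measure $r,\omega,\Lambda$ in units set by $m$, and put $H=\sqrt\alpha\,h$, $\ell=\sqrt\alpha\,\tilde\lambda$ and $q=\alpha^{-1/2}$. For $h\ge0$ the field equations of [7] become
$$
\begin{aligned}
(ANr^2H')'&=r^2\Big[A(H+\ell)-\frac{b^2H}{AN}\Big],&\Big(\frac{r^2b'}{A}\Big)'&=\frac{q^2r^2H^2b}{AN},\\
(rN)'&=1-r^2(T+V+E^2+\Lambda),&A'&=\frac{rAT}{N},
\end{aligned}\tag{1}
$$
where
$$
\sigma=A\sqrt N,\quad w=\frac b\sigma,\quad E=\frac{b'}{qA},\quad T=NH'^2+w^2H^2,\quad V=H^2+2\ell H.
$$
We also use $\mathcal M=\frac r2(1-N-\Lambda r^2/3)$ and $\mathcal Q=r^2E$.

A star has $H,N>0$ for $0<r<r_o$, and $H=H'=0$, $A=1$, $N>0$ at $r_o$. A regular star also has $N(0)=1$ and $H'(0)=b'(0)=0$. The exterior solution
$$
N=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{\Lambda r^2}3,\qquad b=\omega-\frac{qQ}r
$$
defines the mass, charge and frequency.

Since $H''(r_o)>0$, any solution of the analytic equations (1) near a star has a minimum of $H$ near $r_o$. We call its value $\mathcal G$. This is an analytic function of the solution, and the nearby stars are its zeros.

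A *bifurcation point* is a regular star at which two curves of regular stars with the same $\Lambda$ meet. A *cascade* is an infinite sequence $B_n$ of bifurcation points with
$$
\begin{aligned}
\Lambda_n-\Lambda_*&=C\,n^{1/6}e^{-2\pi n/\sqrt3}\,(1+o(1)),\qquad C\ne0,\\
\alpha h_n(0)^2&=\frac{2\pi n}{\sqrt3}-\frac23\ln n+\text{const}+o(1).
\end{aligned}\tag{2}
$$
We also require a family of closed loops between $B_n$ and $B_{n+1}$. It shrinks to a point at a value $\Lambda_n^\circ$ with $(\Lambda_n-\Lambda_*)/(\Lambda^\circ_n-\Lambda_*)\to-e^{\pi/\sqrt3}$.

**Result 1.** *For every $\alpha>1$ there is $\tilde\lambda_0>0$ such that, for every $0<\tilde\lambda<\tilde\lambda_0$, the phase diagram contains infinitely many cascades with $\Lambda_*>0$.*

In step (i) below we construct solutions with $H\to\infty$ at the center, labeled by a parameter $u>0$. Those which satisfy the surface conditions are called singular stars.

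**Result 2.** *Let $\alpha,\tilde\lambda>0$ be arbitrary. Suppose that $\partial_\Lambda\mathcal G\neq0$ at a singular star, so that the nearby singular stars form a curve $\Lambda=\Lambda_\infty(u)$. Suppose that $\Lambda_\infty$ has a strict local extremum $\Lambda_*$ there (a fold), and that $d(M,Q,\omega)/du\ne0$ at the fold. Then a cascade accumulates at $\Lambda_*$.*

Steps (i)–(iv) prove Result 2, and steps (v)–(ix) deduce Result 1. The letters $c,C,j$ denote constants that may change from line to line.

*(i) The singular solutions.* Put $\tau=\ln r$ and
$$
\theta=H^2,\quad x=\frac1N,\quad\rho=xr^2H^2,\quad D=\rho w^2,\quad\Pi=-rHH',\quad\nu=\frac{rb'}{q^2\rho b}.
$$
With $y=x-\rho(1+2\ell/H+\Lambda/\theta+q^2D\nu^2)$, Eqs. (1) read
$$
\begin{aligned}
\theta_\tau&=-2\Pi,&\rho_\tau&=\rho\,[3-y+D+(\Pi^2-2\Pi)/\theta],\\
x_\tau&=x(1-y+D+\Pi^2/\theta),&D_\tau&=2D(2-y-\Pi/\theta+q^2\rho\nu),\\
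\Pi_\tau&=D-y\Pi-\Pi^2/\theta-\rho(1+\ell/H),&\nu_\tau&=1-\nu(4-y-2\Pi/\theta+q^2\rho\nu).
\end{aligned}\tag{3}
$$
Let $v=(x-2,D-1,\Pi-\frac12,\nu-\frac12)$. Near $v=0$,
$$
\frac{dv}{d\theta}=\mathcal Av+f,\quad f=O(|v|^2+\theta^{-1}+|\rho|),\qquad\frac{d\ln\rho}{d\theta}=-2+O(|v|+\theta^{-1}+|\rho|).
$$
The matrix $\mathcal A$ is diagonalizable, with eigenvalues $\mu=1+i\sqrt3$, $\bar\mu$, $2$, $2$.

Take $\theta_1$ large and prescribe a small $\rho(\theta_1)$. Then $v\mapsto-\int_\theta^\infty e^{\mathcal A(\theta-\theta')}f\,d\theta'$ is a contraction on small bounded functions on $[\theta_1,\infty)$. Its fixed point is analytic in $\rho(\theta_1)$ and in the couplings. It differs by $O(e^{-\theta})$ from the fixed point $v_0$ with $\rho=0$.

Let $\rho_0>0$ solve the linearized $\rho$-equation on $v_0$. Then $u=\lim_{\theta\to\infty}\rho/\rho_0$ exists and is an analytic parameter. Every $u>0$ occurs once $\theta_1$ is large enough. We write $(v_u,\rho_u)$ for these singular solutions.

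Up to $O(\theta^{-2})$ they have
$$
x=2-\frac1{2\theta},\qquad D=1-\frac3{4\theta},\qquad\Pi=\frac12-\frac3{8\theta}.
$$
To the same order, the $(x,D,\Pi)$ block of the Jacobian of (3) has characteristic polynomial $(\chi+2)(\chi^2+2\chi+4)-\chi/\theta$. One root is $\chi=-\mu+(\frac14+\frac i{4\sqrt3})/\theta$. Dividing by $-2\Pi$ gives the exponent with respect to $\theta$, namely
$$
\mu+\frac\gamma\theta,\qquad\gamma=\frac12+\frac{2i}{\sqrt3}.
$$
We put $z(\theta)=\theta^{-\gamma}e^{-\mu\theta}$.

*(ii) Regular solutions with a large central field.* Fix compact ranges of $u$ and $\Lambda$, and a large $\theta_1$. We show that for large $\theta_0=H(0)^2$ there is a regular solution with $\rho(\theta_1)=\rho_u(\theta_1)$ and
$$
v(\theta_1)=v_u(\theta_1)+\mathrm{Re}\,[z(\theta_0)Z(\theta_1)]+o(|z(\theta_0)|).\tag{4}
$$
Here $Z$ is a complex linearized solution whose $\mu$-component is asymptotic to a nonzero multiple of $1/z(\theta)$. The remainder estimate also holds for derivatives in $(\theta_0,u,\Lambda)$.

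Regular solutions leave the equilibria $(x,D,\Pi,\nu,\rho)=(1,0,0,\frac13,0)$. They depend analytically on $1/H(0)$ and on $\lim\rho/D=w(0)^{-2}$, including where these vanish. When both vanish we obtain the stiff-fluid equations
$$
x_\tau=x(1-x+D),\qquad D_\tau=2D(2-x).
$$
The function $x-2\ln x+\frac12(D-\ln D)$ has derivative $-(x-2)^2$. The orbit therefore spirals into $(2,1)$, and then $\Pi,\nu\to\frac12$. At $\theta_2=\theta_0-d$, with $d$ large and fixed, it follows that
$$
v(\theta_2)=\mathrm{Re}\,[e^{-\mu d}v_+]+O(e^{-3d/2})+o(1)\tag{5}
$$
as $\theta_0,w(0)\to\infty$. The $\mu$-eigenvector $v_+$ is nonzero because the planar orbit is not constant.

For $\theta_1\le\theta\le\theta_2$ we use integral equations in the manner of Levinson and Shilnikov [13]. Put $\Delta=v-v_u$ and $\delta=\ln(\rho/\rho_u)$. A linear substitution of the form $P_0+P_1/\theta$ splits $\Delta$ into a conjugate pair $\Delta_\pm$ and a fast pair $\Delta_f$, with
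$$
\frac{d\Delta_+}{d\theta}=\Big(\mu+\frac\gamma\theta\Big)\Delta_++\mathcal R,\qquad
\frac{d\Delta_f}{d\theta}=(2+O(\theta^{-1}))\Delta_f+\mathcal R,\qquad
\frac{d\delta}{d\theta}=O(|\Delta|+\theta^{-2}|\delta|).
$$
Here $\mathcal R$ stands for terms $O(\theta^{-2}(|\Delta|+|\delta|)+|\Delta|^2)$.

Prescribe a small $\Delta(\theta_2)$ and $\delta(\theta_1)=0$, and integrate each equation from the end where its data are given. Use the norm $\sup(|\Delta|+c|\delta|)\,|z(\theta)/z(\theta_2)|$ with $c$ small. The terms $\mathcal R$ have Lipschitz constant $O(\theta_1^{-1}+|\Delta(\theta_2)|)$, so we have a contraction, uniformly in $\theta_2$.

Dropping the nonlinear terms changes the solution by $O(|\Delta(\theta_2)|^2)$ in this norm. The free part of $\Delta_f$ has weighted size $O(e^{(\theta-\theta_2)/2})$ and feeds $\Delta_\pm$ only through the factor $\theta^{-2}$. Its weighted effect at $\theta_1$ therefore vanishes as $\theta_2\to\infty$. The linear equations with $\theta_2=\infty$ define $Z$.

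The remaining datum $w(0)^{-2}$ is fixed by matching $\rho(\theta_2)$. This is another contraction, because $\rho_u(\theta_2)$ is exponentially small.

Inserting (5) gives (4) with relative error $O(e^{-d/2})+o(1)$. The same solution satisfies the boundary problem for every larger $d$, so the relative error is $o(1)$. All these estimates hold in small complex discs about $(\theta_0,u,\Lambda)$, with $\theta_2$ kept real. Cauchy's inequalities then control the derivatives. Since $u$ is recovered from $\rho(\theta_1)$, the pair $(\theta_0,u)$ gives local coordinates on the regular solutions.

*(iii) The oscillation reaches the surface.* We show that $d\mathcal G(Z)\ne0$ under the hypotheses of Result 2. Equations (1) follow from the Lagrangian
$$
A\mathcal M'-\frac{r^2}2\Big[ANH'^2-\frac{b^2H^2}{AN}+AV-\frac{b'^2}{q^2A}\Big].
$$
Their six-dimensional solution space therefore carries the $r$-independent symplectic form
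$$
\Omega=\delta A\wedge\delta\mathcal M-\delta(ANr^2H')\wedge\delta H+q^{-1}\delta\mathcal Q\wedge\delta b.
$$
Let $J=\partial_u$, and let $X$ generate the common rescaling of $A$ and $b$. The vectors $X,J,\mathrm{Re}\,Z,\mathrm{Im}\,Z$ span a four-dimensional space $I$.

Consider sizes near the singular center, up to powers of $\theta$. There $r$, $A$ and $\mathcal M$ are $O(e^{-\theta})$, while $ANr^2H'$ and $\mathcal Q$ are $O(e^{-2\theta})$. The relative perturbations produced by $X$ and $J$ are $O(1)$, and those produced by $Z$ are $O(e^\theta)$. Letting $\theta\to\infty$ shows that $X$ and $J$ are $\Omega$-orthogonal to $I$. Hence $I^\perp=\mathrm{span}(X,J)$.

Next, $d\mathcal G=\delta H(r_o)$. Its symplectic dual $P$ changes only $H'(r_o)$, so it moves the surface while keeping the exterior fixed.

At a fold, $d\mathcal G(X)=d\mathcal G(J)=0$. If also $d\mathcal G(Z)=0$, then $P\in I^\perp$. Since $P$ is not a multiple of $X$, the vector $J$ would be a multiple of $P$ modulo $X$. This would give $d(M,Q,\omega)/du=0$, contrary to the hypothesis.

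*(iv) The cascade.* By (4) and the implicit function theorem, the regular stars near the fold $u_*$ are given by
$$
\Lambda(u,\theta_0)=\Lambda_\infty(u)+|g(u)z(\theta_0)|\,(\cos\psi+o(1)),\qquad\psi=\sqrt3\,\theta_0+\tfrac2{\sqrt3}\ln\theta_0-\arg g(u).
$$
Here $g=-d\mathcal G(Z)/\partial_\Lambda\mathcal G$, which is nonzero near $u_*$ by (iii). Differentiating,
$$
\partial_{\theta_0}\Lambda=-2|gz|\,[\sin(\psi+\pi/6)+o(1)].
$$
Thus $\Lambda$ has alternating nondegenerate maxima and minima in $\theta_0$, at $\psi=-\pi/6+o(1)$ modulo $\pi$.

Assume that the fold is a maximum; the other case is symmetric. The value of $\Lambda$ at each extremum in $\theta_0$ is an analytic function of $u$, and these functions converge uniformly to $\Lambda_\infty$. Each therefore has a strict local maximum at a point tending to $u_*$. In suitable local coordinates $(y_1,y_2)$ near such a point,
$$
\Lambda-\text{const}=\pm y_1^2-y_2^{2j},\qquad j\ge1.
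$$
With the upper sign the critical level consists of two curves $y_1=\pm y_2^j$, so we have a bifurcation point. The crossing is transverse if $\Lambda_\infty''(u_*)\ne0$. With the lower sign the nearby levels are closed loops.

Solving $\psi=2\pi n+\text{const}+o(1)$ gives the second line of (2). Substituting it in $|z|=\theta_0^{-1/2}e^{-\theta_0}$ gives the first line. A shift of $\psi$ by $\pi$ gives the law for $\Lambda_n^\circ$. This proves Result 2.

*(v) Shooting at $\ell=\Lambda=0$.* From now on $0<q<1$. Let $s$ be proper radial length, $\kappa=\sigma_s/\sigma$ and $p=T-V$. Equations (1) imply
$$
\begin{gathered}
(r^2\sigma H_s)_s=r^2\sigma[(1-w^2)H+\ell],\qquad\mathcal Q_s=qr^2wH^2,\qquad w_s=qE-\kappa w,\\
(r^2\sigma\kappa)_s=r^2\sigma(E^2+2w^2H^2-V-\Lambda),\qquad r_{ss}=\kappa r_s-rT,
\end{gathered}\tag{6}
$$
and the constraint
$$
r_s^2+2rr_s\kappa=1+r^2(p-E^2-\Lambda).\tag{7}
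$$
Put $\mathcal B=1-r_s-rE$. Its positivity is a local form of the mass–charge bound [14]. For $\Lambda=0$, direct differentiation gives
$$
[r^2\sigma(\kappa-wE/q+HH_s)]_s=r^2\sigma(H_s^2-\ell H),\tag{8}
$$
$$
\sigma^{-2}(\sigma^2p)_s=-4r_sH_s^2/r-2\kappa V+2qwEH^2,\tag{9}
$$
$$
2(r\mathcal B)_s=-\mathcal B(1-r_s+rE)+r^2(T+V-2qwH^2).\tag{10}
$$

Set $\ell=\Lambda=0$, and follow a singular solution as long as $H,p>0$. Then $H_s<0$, because (6) would give $p\le0$ at a first zero of $H_s$. The bracket in (8) vanishes at the center, so $\kappa>wE/q$. Hence $\sigma^2p$ decreases strictly, and $w$ decreases wherever $w\ge q$.

Since $T+V\ge2wH^2$, Eq. (10) keeps $\mathcal B$ positive. Thus $rE<1$, and (7) prevents $r_s=0$. The quantities $H,H_s,w,E,r_s$ remain bounded, and so does $\kappa$, because $\kappa_s\le C-\kappa^2$. There are therefore three cases:

- *Overshoot:* $H$ reaches zero while $p>0$.
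- *Undershoot:* $p$ reaches zero while $H>0$.
- Both stay positive for all $s$. We call the set of such parameters $U_0$.

The first two conditions are open, since the crossings are transverse.

Small $u$ overshoots. After rescaling $r$, the limit $u\to0$ is the solution $v_0$, which obeys (6) and (7) without potential or charge. Suppose that its $H$ stays positive. Then (7) gives $r\to\infty$. Comparing the equations for $r^2\sigma\kappa$ and $r^2\sigma H_s$ gives $\kappa\le C|H_s|$ at large $s$, so $\sigma$ is bounded. Let a dot denote $d/dr_*=\sigma\,d/ds$. Then $(rH)^{\cdot\cdot}+(b^2+O(r^{-2}))rH=0$ with constant $b$, which forces a zero.

Large $u$ undershoots. A fixed small value of $\rho$ is then reached at a value of $\theta$ that tends to infinity. From there on, (3) converges to the Einstein–Maxwell equations with $H$ frozen at $1$, after rescaling $r$. While $w\ge1$ the bounds above persist, since now $[r^2\sigma(\kappa-wE/q)]_s=r^2\sigma(w^2-1)$. But $N>0$ bounds $r$, while $\mathcal Q<r$ and $\mathcal Q_s\ge qr^2$. So $p=w^2-1$ crosses zero at finite $s$.

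It follows that $U_0$ is compact and nonempty. We now show that its solutions are localized.

First, $r\to\infty$. Otherwise $r_s\to0$, and (7) gives $rE\to1$ and $p\to0$. Equations (6) then give $\int^\infty T\,ds<\infty$, $H\to0$ and $r\kappa\to1$. They also give $\int_s^\infty\kappa r_s\le\int_s^\infty rT$. Now $p>0$ implies $T\ge wH^2$, so
$$
(r\mathcal B)_s=r_s(1-r_s-r\kappa)+r^2(T-qwH^2)\ge(1-q)r^2T-o(1)\,r_s.
$$
Integrating to infinity, where $\mathcal B\to0$, gives $\mathcal B<0$ at large $s$. This is a contradiction.

Second, $w$ falls below $1$. Otherwise $w_s\le-(1-q^2)\kappa w$, so $\sigma$ is bounded. Since $r^2\sigma\kappa$ increases, we get $w-1\ge c/r$. However,
$$
(rH)^{\cdot\cdot}+[\sigma^2(w^2-1)-\ddot r/r]\,rH=0,\qquad\ddot r/r\le\sigma^2/r^2,\qquad r\le Cr_*,
$$
and Sturm comparison forces a zero of $H$.

Once below $1$, $w$ stays below a constant smaller than $1$. Then $p>0$ gives $H_s\le-cH$, and $r^2\sigma|H_s|$ decreases. So $H$ and $H_s$ decay exponentially, locally uniformly on $U_0$. The asymptotic values $(M,Q,\omega)$ are therefore continuous on $U_0$, with $0<\omega<1$.

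*(vi) Surfaces near the cosmological horizon.* Let $\ell,\Lambda>0$. Use $d\xi=w\,ds$, $S=1/w$ and $k=-\kappa/w$. Equations (6) become
$$
\begin{gathered}
(\ln S^2)_\xi=-2k-2qES^2,\qquad\mathcal Q_\xi=qr^2H^2,\\
k_\xi=-2kr_\xi/r-2H^2-S^2(E^2+qkE-V-\Lambda),\\
H_{\xi\xi}+(2r_\xi/r+qES^2)H_\xi+H=S^2(H+\ell).
\end{gathered}\tag{11}
$$
For $k>0$ and small $S,H,H_\xi$, the constraint
$$
r_\xi^2-2krr_\xi=S^2[1-r^2(V+E^2+\Lambda)]+r^2(H^2+H_\xi^2)
$$
determines the small quantity $r_\xi$ analytically.

The equilibria $S=H=H_\xi=0$ are labeled by $a=(k,r_c,Q)$, which is equivalent to $(M,Q,\omega)$. Here $r_c$ is the horizon radius. Each equilibrium has a one-dimensional stable manifold $Y_\infty(\xi;a,\Lambda)$, analytic in the parameters, on which
$$
S^2\sim e^{-2k\xi},\qquad H=\frac{\ell S^2}{1+4k^2}+O(S^4).
$$
We call these solutions *horizon-filling*.

In the variables $Y=(\ln S^2,k,r,\mathcal Q,H,H_\xi)$, the linearization about $Y_\infty$ has constant coefficients up to $O(e^{-2k\xi})$. It has a solution $\mathcal V\sim e^{i\xi}(0,0,0,0,1,i)$. The vectors $\mathrm{Re}\,\mathcal V$, $\mathrm{Im}\,\mathcal V$, $\partial_aY_\infty$, $\partial_\xi Y_\infty$ form a frame which, like its dual, grows at most linearly. Fix a large $\xi_1$, and label the orbit through $Y_\infty(\xi_1;\tilde a,\Lambda)+\mathrm{Re}[\Psi\mathcal V(\xi_1)]$ by $(\tilde a,\Psi)$. These are analytic local coordinates on the space of orbits.

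Now take the exterior solution with parameters $a$, normalized by $S^2\sim e^{-2k\xi}$. Place a surface at a large $\xi_o$, and put $\epsilon=e^{-2k\xi_o}$. At $\xi_o$ this solution differs from $Y_\infty$ by $\mathrm{Re}[\Psi_0e^{\beta\xi_o}\mathcal V]+O(\epsilon^2)$, where
$$
\beta=-2k-i,\qquad\Psi_0=-\ell/(1-2ik).
$$
Variation of constants in the above frame shows that the difference stays $O(\epsilon)$ down to $\xi_1$, and gives
$$
\Psi=\Psi_0e^{\beta\xi_o}+O(\xi_o^j\epsilon^2),\qquad\tilde a=a+O(\xi_o^j\epsilon^2).\tag{12}
$$

We need one component more precisely. The covector dual to $\partial_QY_\infty$ is $d\mathcal Q+O(\xi^je^{-2k\xi})$. By (11), its value on the difference has derivative
$$
qr_c^2\,[\mathrm{Re}(\Psi e^{i\xi})]^2+O(\epsilon^2\xi^je^{-2k\xi}+\xi_o^j\epsilon^3).
$$
Integration gives
$$
\tilde Q=Q-\tfrac12qr_c^2|\Psi_0|^2\,\xi_o\epsilon^2+O(\epsilon^2).\tag{13}
$$
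These estimates hold for complex $\xi_o$ within distance $1$, and complex $(a,\Lambda)$ within distance $1/\xi_o$, of the real values. We may therefore differentiate (12) in all variables, and (13) in $\xi_o$.

*(vii) A compact family of singular solutions.* Choose a compact box $\mathcal K$ of values $(M,Q,\omega)$, with $0<\omega<1$, whose interior contains the values on $U_0$. Then choose a large radius $R$. Let $\mathcal N$ be a finite union of closed intervals forming a neighborhood of $U_0$. Take it so small that, for $u\in\mathcal N$ and small $\ell,\Lambda$, the solution reaches $R$ with $H,p\ge c>0$.

We call a singular solution *admissible* if:

- $u\in\mathcal N$ and $0\le\Lambda\le\Lambda_0$;
- $H\ge0$ and $N>0$ up to a surface $r_o$ with $H=H'=0$, or up to $r_o=r_c$ in the horizon-filling case;
- $(M,Q,\omega)\in\mathcal K$ and $\ell r_o^{10}\le1$.

We claim that, for small $\Lambda_0$ and $\ell$, every admissible solution satisfies
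$$
H>0,\qquad H+|H_s|+\ell\le Ce^{-cr}\qquad(R\le r<r_o).\tag{14}
$$
Let $L=\sqrt{3/\Lambda}$, $\varrho=r/L$ and $r_t=L\sqrt{1-\omega^2}$. If $\Lambda=0$ or $r_o\le r_t-L^{1/3}$, put $r_a=r_o$. Otherwise put $r_a=r_t-KL^{1/3}$, with $K$ a large constant.

In the second case we first treat $[r_a,r_o]$. Here $\ell=O(L^{-10})$. Integrate inward as long as $|H|+|\dot H|\le\ell L\sigma^2$. By (1), $\mathcal M$ and $\mathcal Q$ differ from their exterior expressions by $O(\ell^2L^5\sigma^4)$. By (6) and (7), the functions $\ln r,\ln\sigma,b$ and their first three $r_*$-derivatives then differ from the exterior ones at the same $r$ by $o(L^{-3})$.

Put $\varphi=(\varrho\sigma^2)^{-1/3}$, $\varrho H=\varphi U$ and $d\zeta=dr_*/\varphi^2$. The scalar equation becomes
$$
U_{\zeta\zeta}+WU=\ell,\qquad W=\varphi^4(b^2-\sigma^2-\ddot r/r+\ddot\varphi/\varphi).
$$
As $L\to\infty$,
$$
L\varphi^{-4}\dot W=2\varrho(1-\varrho^2)-\frac{4(\omega^2-1+\varrho^2)(1-3\varrho^2)}{3\varrho}+o(1).
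$$
This is uniformly positive, as we see from $-o(1)\le\omega^2-1+\varrho^2\le\varrho^2$. For $3\varrho^2\le1$ it is at least $2\varrho/3+o(1)$. For $3\varrho^2\ge1$ both terms are nonnegative up to $o(1)$, and they do not vanish together.

Consequently $U_\zeta^2+WU^2-2\ell U$ increases outward. It vanishes at $r_o$, so it is negative inside, and therefore $U>0$. Where $W>0$ we also get $U<2\ell/W$ and $U_\zeta^2<2\ell U$. For $r\ge r_t+L^{1/3}$ these give
$$
|H|+|\dot H|\le C\ell L^{2/3}\sigma^2.
$$
Gronwall's inequality in the variable $\zeta/L^{1/3}$ extends this bound to $r_a$. It improves the assumed bound, so the inward integration reaches $r_a$. Inside the zero of $W$ we have $U_{\zeta\zeta}\ge\ell$, which gives $H_s(r_a)<0$ when $K$ is large.

We now treat $[R,r_a]$ in both cases. The functions $\mathcal M$ and $\mathcal Q$ increase from zero and are bounded by $M$ and $Q$. Also $A'/A\le2\mathcal M'/(rN)$. Hence
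$$
\sigma^2=1-\varrho^2+O(1/r),\qquad b=\omega+O(1/r).
$$
So $w<1$ on $[R,r_a]$, and $w\le1-c$ where $r\le r_t/2$. By (6), $r^2\sigma H_s$ increases to a nonpositive value at $r_a$. Thus $H$ is positive and decreasing. For $r\le r_t/2$, integrating (6) twice over a unit interval gives
$$
(H+\ell)(s)\ge(1+c)(H+\ell)(s+1).
$$
Since $r_o=O(r_t)$, these bounds together prove (14).

By (14), the admissible solutions form a compact set at fixed $\ell$. As $\ell,\Lambda\to0$ they converge along subsequences, together with $(M,Q,\omega)$, to positive decreasing solutions with $\ell=\Lambda=0$ that decay exponentially. For such a limit, (8) and (9) show that $\sigma^2p$ decreases to zero, so $u\in U_0$. Also $\ell r_o^{10}\to0$.

We can therefore fix $\Lambda_0$ so that, for small $\ell$, no admissible solution has $u\in\partial\mathcal N$, or $(M,Q,\omega)\in\partial\mathcal K$, or $\ell r_o^{10}=1$. After reducing $\ell$, none has $\Lambda=\Lambda_0$ either, since inward integration would give $H(R)\le C(\Lambda_0)\ell$. These choices define $\tilde\lambda_0$.

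*(viii) A curve of singular stars reaches the horizon.* We use three facts from real analytic geometry [15]:

- The zero set of a nonzero analytic function of two variables is locally a finite union of arcs issuing from a point.
- Every point in the closure of a semianalytic set is the endpoint of an analytic arc in that set.
- A bounded subanalytic function of one variable has one-sided Puiseux expansions.

Let $\Lambda=0$ and let $\ell$ be small. Take a compact $u$-interval containing $\mathcal N$, with an overshoot at one end and an undershoot at the other. Away from $U_0$, each solution keeps its type.

Near $U_0$ the solution reaches $w<1$ at a fixed radius. Beyond it, $p\ge0$ implies $H_s^2\ge cH^2+2\ell H$, so (8) still gives $\kappa>wE/q$. The classification in (v) persists, except that in the third case $H$ and $p$ now vanish together, at $r_o=O(|\ln\ell|)$. These stars are admissible.

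Conversely, for an admissible star with $\Lambda=0$, the term $\ell H$ in (8) is negligible by (14). So $\sigma^2p$ decreases throughout. Nearby solutions thus overshoot if $\mathcal G<0$ and undershoot if $\mathcal G>0$.

The admissible stars on $\Lambda=0$ are isolated, since otherwise analytic continuation in $u$ would reach $\partial\mathcal N$. Therefore $\mathcal G$ changes sign at an odd number of them.

The arcs of admissible stars across which $\mathcal G$ changes sign form a locally finite graph. Each vertex with $\Lambda>0$ has even degree, and an odd number of edges end on $\Lambda=0$. Some component is therefore infinite, and contains a path $\Gamma$ that leaves every compact set of stars. By (vii), all its limit points are horizon-filling. Hence $\xi_o\to\infty$ along $\Gamma$.

*(ix) The folds.* Near a limit point of $\Gamma$, the singular solutions define analytic functions $\Psi(u,\Lambda)$ and $\tilde a(u,\Lambda)$. We verify the three hypotheses of Result 2.

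First, $d\mathcal G\ne0$ on $\Gamma$ for large $\xi_o$. By (12), $d\mathcal G$ is a nonzero multiple of $\vartheta+O(|\ln|\Psi||^j)$, where
$$
\vartheta=\mathrm{Im}\frac{d\Psi}{\beta\Psi},\qquad\beta=\beta(\tilde a).
$$
We use a curve selection argument of Milnor's type [16]. On an analytic arc with parameter $t\to0$ and $\Psi\sim ct^n$, $n\ge1$, the form $\vartheta$ takes the value $(n/t)\,\mathrm{Im}\,\beta^{-1}+O(1)$, which is unbounded. Curve selection therefore shows that $|\vartheta|\to\infty$ as $\Psi\to0$. Puiseux expansion of the maximum of $1/|\vartheta|$ on the levels of $|\Psi|$ improves this to $|\vartheta|\ge|\Psi|^{-c}$. This power dominates the logarithm. So the tail of $\Gamma$ is a regular analytic curve.

Second, $\Lambda$ is not eventually monotone on $\Gamma$. If it were, the connected limit set of $\Gamma$ would lie on a line $\Lambda=\text{const}$. The zeros of $\Psi$ on this line are isolated, again because they cannot reach $\partial\mathcal N$. So $\Gamma$ would converge to a point while staying in a half-disc around it.

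The zero sets of $\mathrm{Re}\,\Psi$ and $\mathrm{Im}\,\Psi$ cut a small half-disc into a finite row of sectors. In each sector $\Psi$ stays in one quadrant, so $\arg\Psi$ would be bounded along $\Gamma$. But (12) gives $\arg\Psi=-\xi_o+O(1)$. This contradiction shows that $\Gamma$ has infinitely many folds. At each of them $\partial_u\mathcal G=0$, and hence $\partial_\Lambda\mathcal G\ne0$.

Third, $d(M,Q,\omega)/du\ne0$ at all but finitely many of these folds. Suppose that it vanishes along a sequence of folds, which we may take to converge to a horizon-filling point $P_\infty$. At these folds only $\xi_o$ varies to first order. Equations (12) and (13) then give
$$
\tilde a_u=o(|\Psi_u|),\qquad\arg(\Psi_u/\Psi)\to\arg\beta\pmod\pi,\qquad|\tilde Q_u|\asymp|\Psi_u|\,|\Psi|\,\big|\ln|\Psi|\big|,\tag{15}
$$
where $\asymp$ means that the ratio is bounded above and below. Since $J\ne0$, the first relation gives $\Psi_u(P_\infty)\ne0$.

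The point $u_0(\Lambda)$ that minimizes $|\Psi|^2$ near $P_\infty$ is therefore analytic. So are the functions
$$
F_1(\Lambda)=|\Psi(u_0,\Lambda)|^2,\qquad F_2(\Lambda)=\tilde Q_u(u_0,\Lambda)^2.
$$
Because $\beta$ is not real, the second relation in (15) gives $|\Psi|^2\asymp F_1$ and $|u-u_0|=O(\sqrt{F_1})$ along the sequence. The third relation then gives
$$
F_2/F_1\asymp(\ln F_1)^2,\qquad0<F_1\to0.
$$
This is impossible, since a quotient of analytic functions is either bounded or grows like a power.

Result 2 thus applies at infinitely many folds, all with $\Lambda>0$. This proves Result 1.

In conclusion, the theory has infinitely many bifurcation points in the dS region for every $\alpha>1$ and every sufficiently small $\tilde\lambda>0$. They form infinitely many cascades, and in each of them
$$
\lim_{n\to\infty}\frac{\Lambda_n-\Lambda_{n-1}}{\Lambda_{n+1}-\Lambda_n}=e^{2\pi/\sqrt3}\simeq37.62.
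$$
This number does not depend on the couplings, because it is fixed by the stiff-fluid core.

We close with the scope of these results. Our bound $\tilde\lambda_0$ is not explicit. Result 1 covers neither the point $\alpha=0.2$, $\tilde\lambda=1$ of Ref. [7] nor the massless model of Ref. [9]. Result 2 is available in both cases, since its proof does not depend on the mass term or on which coupling is varied. We have not verified its hypotheses there.

The published values are nevertheless consistent with such a cascade:

| Theory | Bifurcation values | Ratios of successive gaps |
|---|---|---|
| Massive [7] | 0.22521, 0.52605, 0.54076, 0.541250 | about 20 and 30 |
| Massless [9] | 0.198926, 0.169311, 0.168308, 0.16827861 | about 30 and 34 |

To prove that an infinite cascade exists in either case, it now suffices to check the hypotheses of Result 2 at one fold of the singular stars.
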